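# Shil'nikov chaos control by arbitrarily small constant impulses: superstable orbits and Newhouse intervals in Chua's circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furui and Niiya controlled chaos in Chua's circuit by constant pulses whose height was read from a computed bifurcation diagram, and proposed the Newhouse region as the explanation. We prove that constant pulses of arbitrarily small height suffice. Near every saddle cycle with a transverse homoclinic orbit, one pulse per period, fired on a small planar gate, produces a superstable periodic orbit. This orbit captures every trajectory that is dense in an attractor containing the cycle. For a plain comparator with a suitable fixed threshold, periodic windows and Newhouse intervals accumulate at zero pulse height. Both results hold for all circuits close to one with a dissipative Shil'nikov loop.

**Keywords:** Shil'nikov chaos, homoclinic orbit, Chua's circuit, impulse control, grazing

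## 1. Introduction

The control of chaos lets one circuit produce many periodic signals, which can be used to carry information [1]. The standard methods, those of Ott, Grebogi and Yorke (OGY) [2] and of Pyragas [3], apply a correction proportional to a measured error. A generator of identical pulses is a simpler actuator, but it cannot adjust its output to the error.

We study such pulses in Chua's circuit,

$$\dot x=\alpha\,(y-h(x)),\qquad \dot y=x-y+z,\qquad \dot z=-\beta y, \tag{1}$$

where $h(x)=k_1x+\tfrac12(k_0-k_1)(|x+1|-|x-1|)$. We assume that $\alpha,\beta>0$ and that the slopes $k_0,k_1$ are nonzero and distinct.

Furui and Niiya [4] added a constant $\delta$ to $y$ whenever $x$ fell through 1. They observed periodic motion in experiments, and in simulations of the double scroll with $|\delta|\ge0.041$. They suggested that the pulses carry trajectories to the sinks of a Newhouse region. Their work leaves open whether the pulses can be arbitrarily small, which trajectories are captured, and whether Newhouse regions occur in the parameter $\delta$.

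We use two classical theorems. Let an equilibrium have eigenvalues $\gamma$ and $\sigma\pm i\omega$, with $\omega>0$, $\gamma\sigma<0$ and $|\sigma|<|\gamma|$. We call a homoclinic orbit of this equilibrium a *Shil'nikov loop* if it meets the planes $x=\pm1$ transversally. Shil'nikov's construction [5], [6, Sect. 6.5] gives a sequence of horseshoes converging to the loop. Taking the fixed point with negative multipliers in each horseshoe yields the following.

**(S)** *There are saddle cycles $\Gamma_l$ with negative multipliers which run once around the loop and converge to its closure. They have transverse homoclinic orbits which also converge to that set.*

Chua, Komuro and Matsumoto [7] established such a loop for $\alpha=7$, $k_0=-1/7$, $k_1=2/7$ and a suitable $\beta$.

Call an open parameter interval a *Newhouse interval* if a residual subset of it gives infinitely many exponentially stable periodic orbits. Periodic windows are dense in such an interval. The second theorem is due to Newhouse [8]; see [9, 10] for this form.

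**(N)** *Suppose that in a smooth one-parameter family of two-dimensional local diffeomorphisms, a saddle whose multipliers satisfy $|\lambda\mu|<1$ has a quadratic homoclinic tangency at $\delta_0$, and that the tangency splits with nonzero speed. Then every neighborhood of $\delta_0$ contains a Newhouse interval. The sinks lie near the saddle and the orbit of tangency.*

Ovsyannikov and Shil'nikov [11] obtained tangencies and sinks near saddle-focus loops by varying the vector field. Bessa, Siqueira, Torres and Varandas [12] create attracting cycles by small perturbations of an impulse map, which may vary among all homeomorphisms. In spiking control, fixed amplitudes give only practical stability of an equilibrium, and [13] recovers asymptotic stability by grading the spikes. In our problem the circuit is fixed, and every pulse is the same translation of one coordinate.

We show that such pulses suffice when they are fired where the flow is almost tangent to the triggering plane. Several ingredients have precedents. Stabilization by shaping a switching event is developed in [14, 15], using the saltation matrix [16]. Pole placement for OGY control appears in [17], and limiters acting near the extrema of an orbit appear in [18]. The singular effect of grazing goes back to Nordmark [19]. Turaev and Rom-Kedar [20] showed that grazing homoclinic orbits of billiards give tangencies when the walls are smoothed, which is the closest analogue of our Proposition 1. To our knowledge, the theorems below are new.

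Sect. 2 collects properties of the circuit, and sect. 3 states the results. Sect. 4 computes the multipliers of a controlled orbit. Sects. 5 and 6 treat the two types of control, and sect. 7 verifies their hypotheses near a Shil'nikov loop. Sect. 8 discusses the scope of the results.

## 2. Chua's circuit

Write (1) as $\dot X=f(X)$, with flow $\varphi_t$, and put

$$e=(0,1,0)^T,\qquad b=(\alpha,-1,-\beta)^T,\qquad n=(1,0,0).$$

For all $X$ and $\delta$,

$$f(X+\delta e)=f(X)+\delta b,\qquad ne=0,\qquad nb=\alpha. \tag{2}$$

In a region where $h$ has slope $k$, the Jacobi matrix $A$ satisfies $Ae=b$ and

$$\det A=-\alpha\beta k,\qquad \det(e,Ae,A^2e)=\alpha^2\beta k,\qquad n(sI-A)^{-1}e=\frac{\alpha s}{\det(sI-A)}. \tag{3}$$

In particular, both $e$ and $b$ are cyclic vectors of $A$.

**Lemma 1.** *The flow is $C^1$, and $D\varphi_t$ solves the variational equation.*

*Proof.* Suppose that $x(t)=1$ on a set of times of positive measure. Then $\dot x=0$ almost everywhere on this set, so $y=h(1)$ there. Repeating the argument for $y$ and then for $z$ gives $f=0$. This is impossible, because equilibria have $h(x)=0$ and $h(1)=k_0$. The same holds for $x=-1$.

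The difference of two solutions obeys a linear equation whose only variable coefficient is a divided difference of $h$. This coefficient is bounded, and it tends to $h'(x(t))$ for almost every $t$ as the initial points merge. Dominated convergence and Gronwall's inequality give differentiability. The same argument gives continuity of the derivative. ∎

A *critical point* of an orbit is a point where $\dot x=0$, and its *level* is the value of $x$ there. A nonconstant compact arc transversal to $x=\pm1$ has finitely many critical points, since $x(t)$ is piecewise analytic and is constant on no interval.

Let $\Gamma$ be a saddle cycle with period $T$ and multipliers $|\lambda|>1>|\mu|$. By Liouville's formula $\lambda\mu>0$. We call $\Gamma$ *dissipative* if $\lambda\mu<1$.

At a point of $\Gamma$ or of a transverse homoclinic orbit, the plane $\mathbb R^3/\mathbb Rf$ splits into an unstable and a stable line, with projections $\Pi^u$ and $\Pi^s$. At a critical point we have $nf=0$, so we may define

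$$\theta=n\Pi^ub,\qquad \eta=n\Pi^ue.$$

By (2),

$$n\Pi^sb=\alpha-\theta,\qquad n\Pi^se=-\eta. \tag{4}$$

A critical point of $\Gamma$ is a *regular minimum* if

- $\dot y>0$ and $|x|\ne1$ there;
- no other critical point of $\Gamma$ has the same level;
- $\theta\notin\{0,\alpha\}$ and $\eta\neq0$.

## 3. Controlling the circuit

A pulse is the jump $X\mapsto X+\delta e$, with $\delta$ fixed. We consider two ways of triggering it.

- **Gate control.** The pulse is fired whenever the state hits a *gate* $D$. This is a closed planar elliptical disc, transversal to $f$ and disjoint from $D+\delta e$.
- **Threshold control.** The pulse is fired whenever the state arrives at the plane $x=c$ from the side $x>c$. The case $c=1$ is the impulse-1 rule of [4].

**Theorem 1.** *Let $\Gamma$ be a saddle cycle of (1) with a transverse homoclinic orbit.*

*(a) For every integer $N\ge1$ and every $\varepsilon>0$ there are a gate and a pulse height $0<|\delta|<\varepsilon$ with the following properties.*

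1. *The controlled circuit has a periodic orbit with one pulse per period and with both multipliers equal to zero.*
2. *This orbit lies in $W^u(\Gamma)$ and within distance $\varepsilon$ of $\Gamma$. Its period is within $\varepsilon$ of $NT$.*
3. *It attracts every initial point whose uncontrolled $\omega$-limit set contains $W^u(\Gamma)$.*
4. *With the same gate, a stable periodic orbit with property 3 exists for all pulse heights in an open interval around $\delta$.*

*(b) If $\Gamma$ is dissipative and has a regular minimum, then for all large $N$ the gate can be taken in a plane $x=\mathrm{const}$. The same conclusions hold, with multipliers of modulus less than 1 in place of zero.*

Suppose that $\Gamma$ lies in an attractor $\Lambda$, meaning the maximal invariant set of a trapping region. Then $W^u(\Gamma)\subset\Lambda$, so every trajectory with $\omega$-limit set $\Lambda$ is captured. If an ergodic measure has support $\Lambda$, this includes almost every point, and every point in the basin of the measure.

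**Theorem 2.** *Let $\Gamma$ be a dissipative saddle cycle with negative multipliers, a regular minimum, and a transverse homoclinic orbit. Assume that both orbits meet $x=\pm1$ transversally. Then there are infinitely many thresholds $c$ such that, under threshold control with $c$ fixed, every neighborhood of $\delta=0$ contains a Newhouse interval.*

The sinks in Theorem 2 appear arbitrarily close to a uniformly hyperbolic set of the free circuit, where small smooth perturbations create none.

**Theorem 3.** *Suppose that (1) has a Shil'nikov loop. Then this circuit, and every circuit with sufficiently close parameters, has a cycle to which Theorem 1(a) applies. Suppose also that $\gamma+2\sigma<0$, or that $\operatorname{div}f\le0$ in all three linear regions. Then the cycle can be chosen so that Theorems 1(b) and 2 apply as well.*

For the loop of [7], the divergence takes the values $0$ and $-3$. All the conclusions therefore hold on a nonempty open set of circuits.

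## 4. The bifurcation analysis

Suppose that one pulse closes a free arc, so that

$$\varphi_\tau(P+\delta e)=P,\qquad \tau>0,\quad\delta\ne0, \tag{5}$$

where $P$ is neither periodic nor stationary for the free flow. Put $M=D\varphi_\tau(P+\delta e)$.

Every plane through $P$ transversal to the flow has the form $K(X-P)=0$, where $K$ is a row vector with $Kf(P)=1$. Applying the pulse and then the flow for a time close to $\tau$ defines a $C^1$ return map $R$ of this plane near $P$.

**Lemma 2.**

*(i) The matrix $M(I+\delta bK)$ fixes $f(P)$. Its other two eigenvalues are those of $DR(P)$.*

*(ii) If $f(P)$, $b$ and $Mb$ are independent, then $K$ can be chosen to make both eigenvalues of $DR(P)$ zero.*

*(iii) If both eigenvalues have modulus less than 1, there is a gate $D$ centered at $P$ with the following property. For every pulse height close to $\delta$, all trajectories that hit $D$ converge to one stable periodic orbit, which has one pulse per period.*

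*Proof.* (i) By (2), $(I+\delta bK)f(P)=f(P+\delta e)$, and $M$ sends this vector to $f(P)$. For $w\in\ker K$, the vector $DR(P)w$ is the projection of $Mw=M(I+\delta bK)w$ to $\ker K$ along $f(P)$. Thus $DR(P)$ is the map induced on $\mathbb R^3/\mathbb Rf(P)$.

(ii) Fix one admissible $K_0$, with induced map $B_0$. Then $K=K_0+K_1$, where $K_1$ is an arbitrary functional on the quotient. The induced map is $B_0+\delta gK_1$, where $g$ is the class of $Mb$. By single-input pole placement, its characteristic polynomial can be prescribed if $g$ and $B_0g$ are independent.

This condition says that $f(P),Mb,M^2b$ are independent. Applying $M^{-1}$ turns these vectors into $f(P)+\delta b,\ b,\ Mb$, which are independent by hypothesis.

(iii) Choose a Euclidean norm on $\ker K$ with $\|DR(P)\|<1$, and let $D$ be a small ball in this norm. Then $R$ contracts $D$ into its interior, and it still does so after a small change of $\delta$.

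Since $P$ is not periodic, the arc (5) contains $P$ only as its endpoint. Outside its final passage through a flow box at $P$, the arc therefore stays at a positive distance from $P$. Hence, for small $D$, the map $R$ is the actual first return to $D$. ∎

## 5. Impulse control with a gate

We prove Theorem 1 by first finding arcs (5) inside $W^u(\Gamma)$ and then choosing the plane of the gate.

### 5.1 Closing an arc of the unstable manifold

Take $p\in\Gamma$ with $\Pi^se\neq0$. For small $s$, let $\Sigma_s$ be parallel planes through $\varphi_s(p)$ which contain the direction $e$ and are transversal to the flow. Let $R_s$ be the free return map of $\Sigma_s$ after $N$ turns along $\Gamma$, and put $B=DR_0(p)$.

Since $I-B$ is invertible, the equation $R_s(P+\delta e)=P$ has a $C^1$ solution $P(s,\delta)$ with $P(s,0)=\varphi_s(p)$. Differentiation gives $\partial_\delta P(0,0)=(I-B)^{-1}Be$, so

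$$\Pi^s\partial_\delta P(0,0)=\frac{\mu^N}{1-\mu^N}\,\Pi^se\ne0. \tag{6}$$

Near $p$, write the local unstable manifold of $\Gamma$ as $\{G=0\}$, with $dG\ne0$. Apply the inclination lemma [21] to a small piece of $W^u(\Gamma)$ through a transverse homoclinic point. It gives surfaces

$$\{G_j=0\}\subset W^u(\Gamma)\setminus\Gamma,\qquad G_j\to G\ \text{in } C^1.$$

We have $G(P(s,0))=0$, and by (6) the $\delta$-derivative of $G(P(s,\delta))$ is nonzero near $(0,0)$. Hence there is $s_0>0$ such that, for large $j$, the equation $G_j(P(s,\delta))=0$ has a continuous solution $\delta_j(s)$ on $|s|\le s_0$. These solutions tend to zero uniformly. They never vanish, because $P(s,0)\in\Gamma$.

Each point $P=P(s,\delta_j(s))$ satisfies (5), with $\tau\to NT$ as $j\to\infty$. It lies in $W^u(\Gamma)\setminus\Gamma$, so it is not periodic, and the whole arc lies in $W^u(\Gamma)$. This gives property 2.

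A free trajectory whose $\omega$-limit set contains $P$ crosses every gate centered at $P$. The controlled trajectory agrees with it until the first crossing. Properties 3 and 4 therefore follow from Lemma 2(iii), once we find a plane that makes the orbit stable.

### 5.2 A tilted gate

For part (a), choose $p$ so that $\Pi^se$, $\Pi^ub$ and $\Pi^sb$ are all nonzero. To see that this is possible, take an arc of $\Gamma$ inside one linear region. Along it, each of the three projections vanishes exactly at the zeros of a function $\ell\exp(-At)w$. Here $\ell\ne0$ is a row vector and $w$ is $e$ or $b$. These functions are analytic, and they are not identically zero because $w$ is cyclic.

Take $s=0$. As $j\to\infty$, Lemma 1 gives $M\to D\varphi_{NT}(p)$. Modulo $f(p)$, the limit sends $b$ to $\lambda^N\Pi^ub+\mu^N\Pi^sb$, which is independent of $b$. Thus Lemma 2(ii) applies for large $j$. This proves (a).

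### 5.3 A gate in a plane $x=\mathrm{const}$

For part (b), let $p$ be the regular minimum. By (4), $\Pi^se\ne0$. For real $\kappa$, the matrix $D\varphi_{NT}(p)(I+\kappa bn)$ fixes $f(p)$. Its induced map has

$$\operatorname{tr}=\lambda^N(1+\kappa\theta)+\mu^N\bigl(1+\kappa(\alpha-\theta)\bigr),\qquad \det=(\lambda\mu)^N(1+\alpha\kappa).$$

The trace vanishes at

$$\kappa_N=-\frac{\lambda^N+\mu^N}{\lambda^N\theta+\mu^N(\alpha-\theta)}.$$

As $N\to\infty$, we have $\kappa_N\to-1/\theta$, so the determinant tends to zero. Fix $N$ large enough that both eigenvalues have modulus less than 1.

Let $v_j(s)$ be the value of $\dot x$ at $P(s,\delta_j(s))$. It converges uniformly to $\dot x(\varphi_s(p))$, which has the sign of $s$ when $s_0$ is small. For large $j$, the function $\delta_j(s)-\kappa_Nv_j(s)$ therefore has a zero $s_j$. Moreover $v_j(s_j)\ne0$ and $s_j\to0$.

At this point take $K=n/v_j(s_j)$. Then $\delta bK=\kappa_Nbn$, and by Lemma 2(i) the multipliers converge to the two eigenvalues above. This proves (b). ∎

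## 6. Impulse control with a threshold

Now every downward crossing of $x=c$ produces a pulse. We first give a criterion valid for any threshold, including $c=1$, and then find thresholds that satisfy it.

### 6.1 A grazing homoclinic orbit

Let $p$ be a critical point of level $c$, with $\dot y>0$, on a transverse homoclinic orbit. Define

$$m(p)=\sum_{t\ge0}n\Pi^uD\varphi_{-t}\,e\;-\;\sum_{t<0}n\Pi^sD\varphi_{-t}\,e. \tag{7}$$

The sums run over the times $t$ at which $\varphi_t(p)$ arrives at $x=c$ from above, including $t=0$. The derivative is taken at $\varphi_t(p)$ and the projections at $p$. By hyperbolicity, the terms decay exponentially in $|t|$.

**Proposition 1.** *Let $\Gamma$ be a dissipative saddle cycle with negative multipliers, and let $\Omega\neq\Omega'$ be transverse homoclinic orbits of $\Gamma$. Suppose that these three orbits meet the planes $x=c$ and $x=\pm1$ transversally, except at one point $p\in\Omega$, where $x=c$, $\dot x=0$ and $\dot y>0$. If $\theta(p)\notin\{0,\alpha\}$ and $m(p)\ne0$, then Newhouse intervals of the threshold control accumulate at $\delta=0$.*

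*Proof.* Along compact arcs of the three orbits that avoid $p$, the controlled transition maps are analytic in the point and in $\delta$. At $\delta=0$ they are the free maps. In particular, $\Gamma$ continues to a dissipative saddle $\Gamma_\delta$.

*Step 1: the unstable manifold.* Carry $W^u(\Gamma_\delta)$ along $\Omega$ until shortly before $p$. Continue it past $p$ with the linear vector field that holds just above $x=c$. This gives a smooth family of surfaces $U_\delta$.

The tangent plane of $U_0$ at $p$ is spanned by $f(p)$ and an unstable vector $u$. Since $\theta\ne0$, we have $nu\ne0$. So $U_\delta$ cuts the plane $x=c$ in a curve, which for $\delta=0$ is tangent to $f(p)$. Since $\dot y(p)\neq0$, we can parametrize this curve as $X(v,\delta)$, where

$$v=\dot x=\alpha(y-h(c)),\qquad X(0,0)=p.$$

For $v<0$, the point $X(v,\delta)$ belongs to $W^u(\Gamma_\delta)$ and is about to receive a pulse. After the pulse, $\dot x$ equals $v'=v+\alpha\delta$. Since $\ddot x>0$ near $p$, no second pulse occurs during this passage.

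*Step 2: the stable manifold.* On a cross-section shortly after $p$, write the piece of $W^s(\Gamma_\delta)$ near $\Omega$ as $\{F(\cdot,\delta)=0\}$.

Apply the inclination lemma in backward time to a small piece of $W^s(\Gamma_\delta)$ near $\Omega'$. For smooth families, the convergence includes derivatives in the point and the parameter [22, Ch. 3]. We obtain further pieces $\{F_i(\cdot,\delta)=0\}$ of $W^s(\Gamma_\delta)$, with $F_i\to F$ in $C^2$. They are disjoint from $\{F=0\}$, and they lie on alternate sides of it because $\lambda<0$. Their forward orbits follow the remainder of $\Omega$, then $\Gamma$, then $\Omega'$, and so have only transversal crossings.

Extend $F$ and $F_i$ to a neighborhood of $p$ as first integrals of the free flow. Normalize them by a common factor so that $dF(p)=n\Pi^u$. Put

$$\Phi(v,\delta)=F\bigl(X(v,\delta)+\delta e,\ \delta\bigr),$$

and define $\Phi_i$ in the same way. The numbers $\Phi_i(0,0)$ are nonzero, alternate in sign and tend to zero.

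If $c\ne\pm1$, these functions are smooth. If $c=\pm1$, we distinguish the two signs of $v'$. For $v'\geq0$, the trajectory stays in the upper linear region. For $v'<0$, it first makes a short trip below the plane. The duration $t$ of this trip solves $(x(t)-c)/t=0$, an analytic equation whose $t$-derivative at $p$ and $t=0$ is $\ddot x/2>0$.

The projection to the cross-section thus extends analytically across $v'=0$ from either side. We use the extension from the half-plane

$$H=\{(v,\delta):\ \theta(\alpha-\theta)\,v'\ge0\}.$$

In all cases, $\Phi$ and $\Phi_i$ are now smooth, they have their original values on $H$, and $\Phi_i\to\Phi$ in $C^2$.

*Step 3: derivatives in $v$.* Extend $u$ to a continuous field of vectors tangent to the surfaces $U_\delta$. The vector $\partial_vX$ is tangent to $U_\delta$ and is annihilated by $n$. Since $nf(X)=v$,

$$\partial_vX=a\Bigl(f(X)-\frac{v}{nu}\,u\Bigr),$$

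where $a$ is continuous and $a(0,0)=a_0=1/(\alpha\dot y(p))$.

At $X+\delta e$, the differential $dF$ annihilates $f(X+\delta e)=f(X)+\delta b$. Therefore, on $H$,

$$\partial_v\Phi=-a\Bigl(\delta\,dF\,b+v\,\frac{dF\,u}{nu}\Bigr)=-a_0(v+\theta\delta)+o(|v|+|\delta|).$$

An expansion on a half-plane determines the Taylor coefficients. At the origin we get

$$\partial_v\Phi=0,\qquad \partial_v^2\Phi=-a_0,\qquad \partial_\delta\partial_v\Phi=-a_0\theta. \tag{8}$$

Also $\partial_v\Phi_i(0,0)=a_0\,dF_i\,f(p)=0$ for every $i$.

*Step 4: the derivative in $\delta$.* At $\delta=0$, the $\delta$-derivative of a controlled trajectory solves the variational equation and jumps by $e$ at each transversal pulse. Modulo $f$, it is bounded in the past for trajectories in $W^u(\Gamma_\delta)$, and in the future for trajectories in $W^s(\Gamma_\delta)$. Variation of constants gives

$$\Pi^s\partial_\delta X(0,0)=\sum_{t<0}\Pi^sD\varphi_{-t}e,\qquad \partial_\delta F(p,0)=\sum_{t>0}n\Pi^uD\varphi_{-t}e.$$

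Since $n\,\partial_\delta X=0$, we have $dF\,\partial_\delta X=-n\Pi^s\partial_\delta X$. Adding the contribution $dF\,e$ of the pulse at $p$ gives

$$\partial_\delta\Phi(0,0)=m(p). \tag{9}$$

*Step 5: the tangencies.* The map $(\Phi,\partial_v\Phi)$ vanishes at the origin. By (8) and (9), its Jacobian there is $a_0m(p)\ne0$. Hence $(\Phi_i,\partial_v\Phi_i)$ has a zero $(v_i,\delta_i)\to(0,0)$. The mean value theorem, together with $\partial_v\Phi_i(0,0)=0$, gives

$$v_i=-\theta\delta_i+o(\delta_i),\qquad \Phi_i(0,0)=-m(p)\,\delta_i+o(\delta_i).$$

So, for large $i$, the $\delta_i$ are nonzero and alternate in sign.

Keep those $i$ for which $\theta\delta_i>0$. Then $v_i<0$, and $v_i'=(\alpha-\theta)\delta_i+o(\delta_i)$ places $(v_i,\delta_i)$ in the interior of $H$. The zero therefore represents a true homoclinic orbit of the controlled circuit.

Both $v_i$ and $v_i'$ are nonzero, so all transition maps along this orbit are analytic local diffeomorphisms. At the zero we have $\partial_v^2\Phi_i\ne0$ and $\partial_\delta\Phi_i\ne0$. The tangency is thus quadratic and splits with nonzero speed. Theorem (N) gives Newhouse intervals arbitrarily close to each retained $\delta_i$. ∎

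### 6.2 Choosing the threshold

We now prove Theorem 2. Let $p_*$ be the regular minimum and $c_*$ its level. The horseshoe generated by the given homoclinic orbit contains three distinct transverse homoclinic orbits $\Omega,\Omega',\Omega''$ of $\Gamma$. We take them close enough to $\Gamma$ and the given orbit to be transversal to $x=\pm1$.

Near $p_*$, the set $\Sigma=\{\dot x=0\}$ is a cross-section. Since $\theta\notin\{0,\alpha\}$, the function $x$ has nonzero derivative along both local invariant curves $W^u_{loc},W^s_{loc}\subset\Sigma$.

Let $p_j\to p_*$ be the successive backward returns of $\Omega$ on $W^u_{loc}$, and let $c_j$ be their levels. Then

$$\frac{c_{j+1}-c_*}{c_j-c_*}\to\frac1\lambda<0. \tag{10}$$

We show that Proposition 1 applies with $p=p_j$ and $c=c_j$ for infinitely many $j$. Continuity of the hyperbolic splitting gives $\theta(p_j)\to\theta(p_*)$. It remains to check transversality and the condition $m(p_j)\ne0$.

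*Transversality.* The point $p_*$ is the only critical point of $\Gamma$ with level $c_*$, and compact arcs have finitely many critical points. So, for large $j$, every critical point of level $c_j$ on the four orbits lies in $W^u_{loc}\cup W^s_{loc}$. On $W^u_{loc}$, only $p_j$ has this level. On $W^s_{loc}$, at most one point $q_j$ has it.

Call $j$ *bad* if $q_j\in\Omega$. If both $j$ and $j+2$ were bad, then $q_{j+2}$ would be a forward return of $q_j$ of positive even order. Hence

$$\frac{c_{j+2}-c_*}{c_j-c_*}\le\mu^2+o(1).$$

For large $j$ this contradicts (10), because $\mu^2<\lambda^{-2}$. Thus infinitely many $j$ of each parity are not bad.

For each such $j$, at least one of $\Omega',\Omega''$ avoids $q_j$. We use it as the second homoclinic orbit in Proposition 1.

*The sum (7).* Its terms decay exponentially, uniformly in $j$, and the number of pulses per unit time is uniformly bounded. We can therefore pass to the limit term by term.

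The pulses near the transversal crossings of $\Gamma$ with $x=c_*$ contribute a limit $m_0$, which does not depend on the parity of $j$. The remaining pulses occur during passages near $p_*$, at times tending to $rT$ with $r\in\mathbb Z$. By (10), passage $r$ has its minimum at level

$$c_*+\lambda^r(c_j-c_*)(1+o(1)).$$

If $c_j<c_*$, pulses occur in the limit for $r=0,2,4,\dots$ If $c_j>c_*$, they occur for all $r\le0$ and for $r=1,3,5,\dots$

By (4), a pulse with $r\ge0$ contributes $\eta\lambda^{-r}$, and a pulse with $r<0$ contributes $\eta\mu^{|r|}$. The limits of $m(p_j)$ in the two cases are therefore

$$m_-=m_0+\frac{\eta\lambda^2}{\lambda^2-1},\qquad m_+=m_0+\frac{\eta}{1-\mu}+\frac{\eta\lambda}{\lambda^2-1}.$$

Their difference does not involve $m_0$:

$$m_+-m_-=\frac{\eta\,(1+\lambda\mu)}{(1-\mu)(1+\lambda)}\ne0.$$

So at least one limit is nonzero. Proposition 1 applies to all large $j$ of the corresponding parity that are not bad. ∎

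## 7. Impulse control near a Shil'nikov loop

We prove Theorem 3 using the cycles $\Gamma_l$ of (S). For large $l$, these cycles and their homoclinic orbits meet $x=\pm1$ transversally. The main task is to find a regular minimum.

Let $X_*$ be the equilibrium and $A$ its Jacobi matrix. Let $Q_r$ and $Q_f$ be the spectral projections onto the real eigenline and the focal plane. Put

$$d=(\gamma-\sigma)^2+\omega^2>\gamma^2.$$

Taking the residue at $s=\gamma$ in (3), and using (2), gives

$$nQ_re=-nQ_fe=\frac{\alpha\gamma}{d},\qquad nQ_rb=\frac{\alpha\gamma^2}{d},\qquad nQ_fb=\alpha\Bigl(1-\frac{\gamma^2}{d}\Bigr). \tag{11}$$

All four numbers are nonzero.

One tail of the loop lies on the real eigenline, where $x$ has no critical point. The other lies in the focal plane, where

$$x-x(X_*)=C\exp(\sigma t)\cos(\omega t+\phi),\qquad C\ne0.$$

The minima on this tail are nondegenerate, are spaced by $2\pi/\omega$, and have distinct levels. The rest of the loop has finitely many critical points. We can therefore choose six consecutive minima $Y_1,\dots,Y_6$ near $X_*$ whose levels occur at no other critical point of the loop.

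The cycle $\Gamma_l$ runs once around the loop. For large $l$, it has exactly one critical point $Y_i^l$ near each $Y_i$, and this point is a nondegenerate minimum. By compactness, no other critical point of $\Gamma_l$ has the same level.

Such a minimum can fail to be regular in only five ways:

$$n\Pi^u=0,\qquad n\Pi^s=0,\qquad \Pi^ub=0,\qquad \Pi^sb=0,\qquad \Pi^ue=0. \tag{12}$$

Suppose that all six minima fail for infinitely many $l$. Along a subsequence, the same equation in (12) then holds at both $Y_i^l$ and $Y_{i'}^l$, for fixed $i<i'$. The derivative $L_l$ of the flow between these two points tends to

$$L=\exp(\gamma\tau)Q_r+\exp(\sigma\tau)Q_f,\qquad \tau=2\pi(i'-i)/\omega.$$

In the first two cases of (12), the row vectors $n$ and $nL_l$ annihilate the same plane. Hence $n$ and $nL$ are proportional. This is impossible, since $nQ_r$ and $nQ_f$ are nonzero and $\gamma\ne\sigma$.

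In the last three cases, let $w$ be the vector $b$ or $e$ concerned. The vectors $f(Y_i^l)$, $w$ and $L_l^{-1}w$ all lie in the tangent plane of one invariant manifold of $\Gamma_l$. In the limit, $f(Y_i)$, $Q_rw$ and $Q_fw$ are dependent. Now $f(Y_i)$ is a nonzero vector of the focal plane and $Q_rw\ne0$, so $Q_fw$ is a multiple of $f(Y_i)$. Then $nQ_fw=0$, which contradicts (11).

Thus $\Gamma_l$ has a regular minimum for all large $l$.

Finally,

$$\lambda\mu=\exp\oint_{\Gamma_l}\operatorname{div}f\,dt.$$

If $\gamma+2\sigma<0$, this tends to zero, because the time spent near $X_*$ tends to infinity while the remaining time is bounded. Suppose instead that the divergence is nowhere positive. Its two values $-1-\alpha k_0$ and $-1-\alpha k_1$ are distinct, so one is negative. The cycle visits both $|x|<1$ and $|x|>1$, and again $\lambda\mu<1$.

Fix a large $l$. Hyperbolicity, the transversality conditions, dissipativity and regularity of the minimum all persist under small changes of $\alpha,\beta,k_0,k_1$. ∎

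## 8. Discussion and outlook

Identical pulses of arbitrarily small height can replace the proportional corrections of OGY control in Chua's circuit. The correction is supplied by the timing of the pulse. If the gate makes an angle $\psi$ with the flow, the term $\delta bK$ of Lemma 2 has norm $|\delta||b|/(|f|\sin\psi)$. For a fixed number of turns along $\Gamma$, stability therefore requires $\psi=O(|\delta|)$, so near-tangency cannot be avoided.

Every cycle of a horseshoe has transverse homoclinic orbits. Theorem 1(a) thus makes every periodic symbol sequence of the horseshoe available as a stable signal, as the coding proposed in [1, 4] requires.

Theorem 2 shows that the Newhouse regions suggested in [4] do occur under threshold control, and that the pulses themselves can create them. Dissipativity matters here. In Table 1 of [4], the sum $\gamma+2\sigma$ is negative at the outer equilibria but positive at the origin. With such eigenvalues, the cycles $\Gamma_l$ close to a loop at the origin expand area, and (N) does not apply to them. Theorem 1(a) controls these cycles too.

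The thresholds of Theorem 2 are chosen by the proof. For the particular threshold $c=1$ we have only the criterion of Proposition 1, which we have not checked at the parameter values of [4]. Capture is proved for gate control only, and the pulses are instantaneous. Estimates of window widths, capture times and tolerance to noise are the next steps toward an experiment.
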